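# A Short Proof of the Complexity of Phase-Bounded Coverability over Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delpy, Muscholl and Sutre settled the complexity of safety checking for finite-state processes that synchronize along the edges of an arbitrary tree, when each process has at most $k$ phases of upward or downward communication. The problem is EXPSPACE-complete for fixed $k$, and 2EXPSPACE-complete for $k$ given in unary. We give a short proof whose only external ingredient is the EXPSPACE-completeness of ordinary VASS coverability. The doubly exponential lower bound is obtained by padding, with no appeal to a hardness theorem for succinct Petri nets. The upper bounds come from one recurrence on regular languages.

## 1 Introduction

Many distributed programs arrange their processes in a tree whose shape is unknown in advance, so a safety proof has to cover all trees. With unrestricted rendez-vous between parents and children this task is undecidable, since one branch can already serve as a tape (cf. [1]).

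In practice, a process often changes its direction of communication only a few times. A server in a distributed index, for instance, takes a query from its parent, consults its children for as long as it needs, and reports back. This makes three *phases*. Delpy, Muscholl and Sutre [3] proved that bounding the number of phases restores decidability at every depth, and they determined the exact complexity. We reprove their theorem in full (Theorem 3.8). Their separate results on bounded depth with unboundedly many phases are outside our scope.

The main simplification is in the lower bound. The proof in [3] imports the 2EXPSPACE-hardness of transducer-defined Petri nets [2], which in turn requires a recursive version of Lipton's construction [8]. We observe that the root of a tree of depth two has an exponentially long tape at its disposal. It can therefore pad its input, *compute* the ordinary reduction to VASS coverability, and run the resulting VASS. Lipton's theorem is used only as a black box.

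For the upper bound, we observe that once the states between phases are fixed, the upward and downward behaviours of a process form a Cartesian product. This identity replaces three steps of [3]: the phase-preserving translation to VASS with actions, the regularity lemma for that model, and the level-by-level space analysis.

*Related work.* Three devices below come from [3]: storing a word in the children of a process, letting a root communicate with an absent parent, and classifying behaviours by their states between phases. Our upper bound is thus a shorter route through their idea. Position-tagged letters also appear in [2].

Our counter-tape machines are close to the chain systems of Demri, Figueira and Praveen [4], whose hardness is likewise proved by extending Lipton's construction. Lifting hardness generically to succinct problems is a classical idea [9], although it is remarked in [2] that such a lifting did not seem to apply to the nets studied there. Counting identical processes is the abstraction of German and Sistla [6], and links between shuffles and Petri nets go back at least to Gischer [7].

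## 2 Definitions

A *parametrized communicating automaton* (PCA) $\mathcal A=(S,\Delta,\iota)$ has finitely many states $S$, transitions $\Delta$, and an initial state $\iota$. Each transition is labelled by $\tau$, ${\downarrow}m$ or ${\uparrow}m$, where $m$ ranges over a finite set of messages.

To run $\mathcal A$ on a finite rooted tree, place a process in state $\iota$ at every node. In one step, either one process takes a $\tau$-transition, or a process takes a ${\downarrow}m$-transition while one of its children takes an ${\uparrow}m$-transition. Each process thus follows a path of $\mathcal A$ from $\iota$. A tree with one node has depth $0$.

For $\delta\in\{\downarrow,\uparrow\}$, a *$\delta$-segment* is a possibly empty path whose labels are all $\tau$ or of the form $\delta m$. For $k\ge1$, a *$k$-phase path* is a concatenation of $k$ segments. A run is *$k$-phase-bounded* if every process follows a $k$-phase path. For $d\in\mathbb N\cup\{\infty\}$, a state $s$ is *$(d,k)$-coverable* if some $k$-phase-bounded run, on some tree of depth at most $d$, brings the root to $s$.

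> **Phase-Bounded Coverability**
>
> **Input:** A PCA $\mathcal A$ and one of its states $s$.
>
> **Output:** Whether $s$ is $(d,k)$-coverable.

Each of $d$ and $k$ is either fixed or supplied in unary with the input. The bounds to be proved are as follows.

| | $k\ge 1$ fixed | $k$ in the input |
|---|---|---|
| $d=1$ | EXPSPACE-complete | EXPSPACE-complete |
| $2\le d\le\infty$ fixed, or $d$ in the input | EXPSPACE-complete | 2EXPSPACE-complete |

A *VASS* is a finite automaton with counters over $\mathbb N$, all initially zero. Each transition carries a sequence of instructions $\mathrm{inc}(i)$ and $\mathrm{dec}(i)$, and decrementing a zero counter blocks. *VASS coverability* asks whether a given control state can be reached. The following is the only result we import.

**Theorem 2.1** (Lipton [8], Rackoff [10]; see also [5]). *VASS coverability is EXPSPACE-complete under polynomial-time many-one reductions.*

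**Remark 2.2.** We describe a PCA by several *programs*, among which each process chooses by an initial $\tau$-step. Programs are automata or regular expressions over actions, with $\sum$ for choice and $\prod$ for concatenation. The target state lies in a program $\mathsf{Root}$ that has no upward action. The root must choose this program to reach the target, and any other process that chooses it is invisible to its parent.

## 3 Phase-bounded PCA

### 3.1 Lower bound for phase-bounded PCA

**Storing items.** For a finite set $Z$ of *items*, let
$$\mathsf{Item}=\sum_{z\in Z}{\uparrow}(+,z)\;{\uparrow}(-,z).$$
No other program will use these upward actions. Hence a process can perform ${\downarrow}(-,z)$ only by matching it with an earlier, not yet matched ${\downarrow}(+,z)$. Conversely, every sequence that obeys this rule can be performed, using one leaf child for each $+$. In other words, each process owns a multiset of items, to which it can add and from which it can remove.

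Given a VASS, let $Z$ be its set of counters. Obtain $\mathsf{Root}$ from the VASS by writing ${\downarrow}(+,i)$ for $\mathrm{inc}(i)$ and ${\downarrow}(-,i)$ for $\mathrm{dec}(i)$. The root can reach exactly those states of the VASS that are coverable, and depth one and a single phase suffice. Theorem 2.1 gives:

**Lemma 3.1.** *Phase-bounded coverability is EXPSPACE-hard for all fixed $k\ge1$ and $1\le d\le\infty$.*

**Padding.** A *counter-tape machine* is a nondeterministic one-tape Turing machine in which every tape position $0,1,2,\dots$ also carries a counter, initially zero. A transition $(q,a,b,\mathit{op},\mathit{mv},q')$ leads from state $q$ to state $q'$. It replaces the scanned symbol $a$ by $b$, applies $\mathit{op}\in\{\mathrm{inc},\mathrm{dec},\mathrm{nop}\}$ to the counter under the head, and moves in direction $\mathit{mv}\in\{\mathsf{left},\mathsf{right}\}$. Decrementing zero blocks, and there is no zero test.

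**Lemma 3.2.** *Every $L\in\mathrm{2EXPSPACE}$ is accepted by a counter-tape machine whose runs on inputs of length $n$ all stay within the first $2^{\ell(n)}$ positions, for some polynomial $\ell(n)>n$.*

*Proof.* Let $L$ be decidable in space $2^{2^{p(n)}}$ with $p$ a polynomial, and let $\mathrm{pad}(x)$ be $x$ followed by $2^{p(|x|)}$ copies of a new symbol. Then $\mathrm{pad}(L)$ is in EXPSPACE. By Theorem 2.1, it has a polynomial-time reduction $f$ to VASS coverability.

On input $x$, the machine first ignores its counters and writes down $f(\mathrm{pad}(x))$. This is a VASS $\mathcal V$, whose counters we number consecutively, together with a target state. The machine then runs $\mathcal V$, keeping the current state on the tape and guessing transitions. To execute an instruction on counter $i$, it walks to position $i$ and executes the instruction there. It accepts on reaching the target, which is possible exactly when $x\in L$. Both stages use space polynomial in $|\mathrm{pad}(x)|$. ∎

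Fix $L$ and such a machine $\mathcal K$, with tape alphabet $\Gamma$ and blank $\square$. Given $x=x_1\cdots x_n$, we build a PCA that simulates $\mathcal K$ on $x$. Take a new symbol $\bullet$ and set
$$\ell=\ell(n),\qquad r=\ell+1,\qquad \Lambda=\{0,1,\bullet\}\cup\Gamma,\qquad Z=\{1,\dots,r\}\times\Lambda .$$
The PCA has three programs: $\mathsf{Item}$, $\mathsf{Word}$ and $\mathsf{Root}$.

**Storing words.** Let
$$\mathsf{Word}=\prod_{i=1}^{r}\Big(\sum_{a\in\Lambda}{\uparrow}(\mathrm{put},i,a)\,{\downarrow}(+,i,a)\Big)\cdot\prod_{i=1}^{r}\Big(\sum_{a\in\Lambda}{\downarrow}(-,i,a)\,{\uparrow}(\mathrm{get},i,a)\Big).$$
For $w\in\Lambda^r$, the *block* $\mathrm{put}(w)$ is the message sequence $(\mathrm{put},1,w_1)\cdots(\mathrm{put},r,w_r)$. The block $\mathrm{get}(w)$ is defined in the same way.

After its first half, a $\mathsf{Word}$ process owns exactly the items $(i,w_i)$ of the word $w$ it received. The sequences it can exchange with its parent are therefore exactly the prefixes of the sequences $\mathrm{put}(w)\,\mathrm{get}(w)$, and $r$ leaf children suffice for them.

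**Lemma 3.3.** *A concatenation of blocks can be exchanged between the root and its children, in a suitable tree, iff each block $\mathrm{get}(w)$ can be matched with its own earlier block $\mathrm{put}(w)$. In that case depth two suffices.*

*Proof.* Given a matching, use one $\mathsf{Word}$ child for each put block.

Conversely, we show by induction that each block is exchanged with a single child. If this holds for the earlier blocks, then every $\mathsf{Word}$ child has so far exchanged $0$, $r$ or $2r$ messages with the root. The child that takes the first message of the next block is then the only one that can take a message with index $2$, then $3$, and so on. So each block $\mathrm{get}(w)$ is exchanged with a child that earlier took $\mathrm{put}(w)$, and no child takes two get blocks. ∎

Thus the root owns a multiset of words in addition to its multiset of items. The two are independent, because they use different messages and different children.

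**The root.** The root keeps the head position $h<2^\ell$ as the items $(1,b_1),\dots,(\ell,b_\ell)$, where $\langle h\rangle=b_1\cdots b_\ell$ is $h$ in binary, least significant bit first. The sequence
$$[i:b\to b']={\downarrow}(-,i,b)\;{\downarrow}(+,i,b')$$
can be executed iff bit $i$ equals $b$, and it sets that bit to $b'$. For $c\in\Gamma\cup\{\bullet\}$, define
$$\begin{aligned}
\mathsf{right}&=\sum_{j=1}^{\ell}\Big(\prod_{i<j}[i:1\to0]\Big)\,[j:0\to1],\\
\mathsf{put}_c&=\prod_{i=1}^{\ell}\Big(\sum_{b\in\{0,1\}}[i:b\to b]\;{\downarrow}(\mathrm{put},i,b)\Big)\cdot{\downarrow}(\mathrm{put},r,c).
\end{aligned}$$
Obtain $\mathsf{left}$ from $\mathsf{right}$ by exchanging the bit values $0$ and $1$. Obtain $\mathsf{get}_c$ from $\mathsf{put}_c$ by writing get for put. Then $\mathsf{right}$ and $\mathsf{left}$ increment and decrement $h$, blocking if it would leave $[0,2^\ell)$. By Lemma 3.3, $\mathsf{put}_c$ adds one copy of the word $\langle h\rangle c$, and $\mathsf{get}_c$ removes one, blocking if there is none.

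The program $\mathsf{Root}$ begins with
$$\Big(\prod_{i=1}^{\ell}{\downarrow}(+,i,1)\Big)\;\mathsf{put}_\square\,(\mathsf{left}\;\mathsf{put}_\square)^*\;(\mathsf{left}\;\mathsf{put}_{x_n})\cdots(\mathsf{left}\;\mathsf{put}_{x_1}).$$
This writes $x\,\square^j$ on an interval of positions, for any chosen $1\le j\le 2^\ell-n$, and leaves the head at the left end of the interval. The program continues with the control graph of $\mathcal K$, entered at its initial state. Each transition $(q,a,b,\mathit{op},\mathit{mv},q')$ is replaced by a copy of
$$\mathsf{get}_a\;\mathsf{put}_b\;\mathit{op}\;\mathit{mv}$$
leading from $q$ to $q'$, where inc, dec and nop stand for $\mathsf{put}_\bullet$, $\mathsf{get}_\bullet$ and $\tau$. The target is the accepting state of $\mathcal K$.

The initialization establishes the following invariant, and every completed transition preserves it. For each position $g$ of the interval, the root owns one word $\langle g\rangle a$ with $a\in\Gamma$, which gives the symbol at $g$, and one copy of $\langle g\rangle\bullet$ per unit of the counter at $g$. It owns no other word.

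Consequently, while the head is in the interval, the root can complete exactly the transitions that are enabled in $\mathcal K$, with the same effect. Outside the interval it completes none. So if the target is reached, on any tree, then $\mathcal K$ accepts $x$. If $\mathcal K$ accepts $x$, then the choice $j=2^\ell-n$ lets the root reach the target on a tree of depth two.

The programs $\mathsf{Root}$ and $\mathsf{Item}$ have one phase, and $\mathsf{Word}$ synchronizes at most $4r$ times. Every run is therefore $4r$-phase-bounded. Both the PCA and the unary number $k=4r$ are computable from $x$ in polynomial time. We have proved:

**Theorem 3.4.** *With $k$ in the input, phase-bounded coverability is 2EXPSPACE-hard for every fixed $2\le d\le\infty$.*

### 3.2 Upper bound for phase-bounded PCA

Fix $\mathcal A=(S,\Delta,\iota)$ and $k$. For a path $\pi$, let $\pi^{\downarrow}$ and $\pi^{\uparrow}$ be the sequences of messages in its downward and upward actions. For states $p,q$ and a direction $\delta$, let
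$$L^\delta(p,q)=\{\pi^\delta\mid \pi\text{ is a }\delta\text{-segment from }p\text{ to }q\}.$$
Write $\mathrm{Sh}(L)$ for the set of all interleavings of finitely many words of $L$, with repetitions allowed. In particular $\mathrm{Sh}(\emptyset)=\{\varepsilon\}$.

**From trees to words.** The words that a subtree with at most $d$ levels can exchange with its parent are described by
$$U_0=\emptyset,\qquad U_{d+1}=\{\pi^\uparrow\mid \pi\text{ is a }k\text{-phase path from }\iota\text{ and }\pi^\downarrow\in\mathrm{Sh}(U_d)\}.\tag{1}$$
The right-hand side is monotone in $U_d$, so $U_0\subseteq U_1\subseteq\cdots$. Each $U_d$ is prefix-closed, by induction: $\mathrm{Sh}$ preserves this property, and a prefix of a $k$-phase path is a $k$-phase path.

**Lemma 3.5.** *For $d\in\mathbb N$, a state $s$ is $(d,k)$-coverable iff $L^\downarrow(\iota,s)\cap\mathrm{Sh}(U_d)\neq\emptyset$.*

*Proof.* An *open run* is a $k$-phase-bounded run in which the root may also take upward transitions on its own. Let $\pi$ be a $k$-phase path from $\iota$. We claim that the root follows $\pi$ in some open run of depth at most $d$ iff $\pi^\downarrow\in\mathrm{Sh}(U_d)$. The lemma is the case where $\pi$ is a $\downarrow$-segment ending in $s$.

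For $d=0$, both sides say that $\pi^\downarrow=\varepsilon$. Let $d>0$. By induction and (1), $U_d$ is the set of upward words of roots in open runs of depth at most $d-1$.

An open run of depth at most $d$ restricts to such a run on the subtree of each child of the root. The word $\pi^\downarrow$ interleaves the upward words of these children, so it lies in $\mathrm{Sh}(U_d)$.

Conversely, let $\pi^\downarrow$ be an interleaving of $u_1,\dots,u_j\in U_d$. Choose an open run of depth at most $d-1$ for each $u_i$, and attach the $j$ trees to a new root that follows $\pi$. Whenever $\pi$ needs a letter of $u_i$, advance the $i$-th run to the next upward action of its root, and synchronize with that action. Every non-root process follows a prefix of its former path, so the phase bound holds. ∎

**Solving the recurrence.** A *type* is a tuple $t=(\delta_1,s_1,\dots,\delta_k,s_k)$ of directions and states. There are $N=(2|S|)^k$ types. Put $s_0=\iota$. A path *has type $t$* if it can be written $\pi_1\cdots\pi_k$, where $\pi_i$ is a $\delta_i$-segment from $s_{i-1}$ to $s_i$. The $k$-phase paths from $\iota$ are exactly the paths that have a type.

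Let $L_t^\delta$ be the concatenation, in order, of the languages $L^\delta(s_{i-1},s_i)$ for which $\delta_i=\delta$. The type fixes the endpoints of all $k$ segments, so the segments can be chosen independently. Each contributes to only one of $\pi^\downarrow$ and $\pi^\uparrow$. Hence
$$\{(\pi^\downarrow,\pi^\uparrow)\mid\pi\text{ has type }t\}=L_t^\downarrow\times L_t^\uparrow .$$
Substituting this into (1) gives
$$U_d=\bigcup_{t\in T_d}L_t^\uparrow,\qquad\text{where}\quad T_0=\emptyset,\quad T_{d+1}=\{t\mid L_t^\downarrow\cap\mathrm{Sh}(U_d)\ne\emptyset\}.\tag{2}$$
The sets $T_d$ increase with $d$, they have at most $N$ elements, and each determines the next. Therefore:

**Lemma 3.6.** *$U_d=U_N$ for all integers $d\ge N$.*

The tests in (2) and in Lemma 3.5 have the same form, and counter abstraction handles both.

**Lemma 3.7.** *For nondeterministic finite automata $\mathcal B,\mathcal C$ with $L(\mathcal C)$ prefix-closed, the question whether $L(\mathcal B)\cap\mathrm{Sh}(L(\mathcal C))\ne\emptyset$ reduces in polynomial time to VASS coverability.*

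*Proof.* We may assume that $\mathcal B$ has one initial state, that there are no $\varepsilon$-transitions, and that every state of $\mathcal C$ can reach a final state. By prefix-closure, every path from an initial state of $\mathcal C$ then spells a word of $L(\mathcal C)$.

The VASS has the control states of $\mathcal B$. For each state $c$ of $\mathcal C$, it has a counter that records how many copies of $\mathcal C$ are in state $c$. At any time it may start a new copy, by $\mathrm{inc}(c)$ for an initial state $c$. For each pair of transitions $b\xrightarrow{m}b'$ of $\mathcal B$ and $c\xrightarrow{m}c'$ of $\mathcal C$, it may move from $b$ to $b'$ by $\mathrm{dec}(c)\,\mathrm{inc}(c')$.

Its runs describe exactly the runs of $\mathcal B$ in which every letter is also read by one of finitely many copies of $\mathcal C$. The target is a new state, entered from the final states of $\mathcal B$. ∎

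**The algorithm.** Let $e=\min(d,N)$. Compute $T_1,\dots,T_e$ by (2), and accept iff $L^\downarrow(\iota,s)\cap\mathrm{Sh}(U_e)\neq\emptyset$. This is correct by Lemmas 3.5 and 3.6. It covers $d=\infty$, since every tree has finite depth.

Each language $L^\delta(p,q)$ is recognized by a copy of $\mathcal A$ in which the transitions of the other direction are deleted and $\tau$ is read as $\varepsilon$. So $L_t^\delta$ needs at most $k$ copies, and each $U_i$ needs at most $kN\le N^2$ copies. By Lemma 3.7, the algorithm solves at most $N^2+1$ instances of VASS coverability, each of size polynomial in $N$ and $|\mathcal A|$. By Theorem 2.1, it runs in space
$$2^{\mathrm{poly}(N,\,|\mathcal A|)},\qquad N=(2|S|)^k .$$
This is exponential for fixed $k$, and doubly exponential for $k$ in unary, whatever $d$ is. For $d=1$ every run has a single phase, so one may take $k=1$.

Lemma 3.1 and Theorem 3.4 supply the matching lower bounds. They also apply when $d$ is in the input, by setting $d=2$. This establishes the table of Section 2, and with it the theorem of [3].

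**Theorem 3.8.** *Phase-bounded coverability over trees of unbounded depth is EXPSPACE-complete for every fixed $k\ge1$, and 2EXPSPACE-complete when $k$ is given in unary. The same holds for every fixed depth bound $d\ge2$, and when $d$ is part of the input.*

## 4 Conclusion

Both halves of the theorem reflect the fact that $k$ phases are worth exponentially many VASS counters. A process can use its phases to transmit the address of a counter, which is enough for padding. Conversely, all that its subtree can offer is determined by which of the $(2|S|)^k$ types are feasible.

If $k$ is written in binary, the same algorithm runs in triply exponential space. We have not addressed a matching lower bound. A natural attempt would be to nest the word store of Section 3.1 once more.
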